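\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable minimal submanifolds of products]{On stable minimal submanifolds of products with a spherical or complex projective factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torralbo and Urbano proved that the stable compact minimal submanifolds of $\s^m\times M$, $m\geq3$, are products. We extend their theorem to a $C^2$-open set of metrics on the sphere, which contains all strictly $\frac1{m-1}$-pinched Euclidean hypersurfaces. We also extend it to $m=2$ in every codimension, when $M$ is generic and the submanifold has dimension at least three. Next we prove that every stable compact minimal submanifold of a product of two complex projective spaces is complex. This completes the classification in products of two simply connected compact rank-one symmetric spaces. For any number of complex projective factors, we show that the local minima of the volume are complex.
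\end{abstract}

\maketitle

\section{Introduction}

A compact minimal submanifold is stable when the second variation of its volume is non-negative. In positively curved spaces this is a very restrictive condition. Simons \cite{Si} showed that it never holds in a round sphere, and Lawson and Simons \cite{LS} showed that in $\CP^m$ it singles out the complex submanifolds. The remaining compact rank-one symmetric spaces were treated by Ohnita \cite{Oh}, and sufficiently pinched spheres by Howard \cite{H}.

Torralbo and Urbano \cite[Theorem 1]{TU} considered the product $\s^m(r)\times M$, with $M$ arbitrary. They proved that a stable compact minimal submanifold is a product if $m\geq3$, or if $m=2$ and the codimension is one. H.~Chen and Wang \cite{CW} replaced the sphere by a hypersurface $N\subset\R^{m+1}$, $m\geq 3$, with sectional curvature $1/\sqrt{m-1}\leq K_N\leq1$. After work of Ramirez-Luna \cite{RL}, S.~Chen and Ramirez-Luna \cite{CR} obtained the analogous splitting in $\mathbb{HP}^m\times M$ and $\mathbb{OP}^2\times M$.

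Our first result contains the splitting theorems of \cite{TU} and \cite{CW}. Manifolds are connected and have no boundary. Points and coverings count as stable minimal immersions.

\begin{theorem}\label{tm:split}
Let $M$ be a Riemannian manifold and $\Phi=(\phi,\psi):\Sigma\to N\times M$ a minimal immersion of a compact $n$-manifold. Assume one of the following.
\begin{enumerate}[(a)]
\item $N$ is a compact hypersurface of $\R^{m+1}$, $m\geq 3$, whose principal curvatures satisfy
\begin{equation}\label{eq:convex}
0<k_i<\sum_{j\neq i}k_j,\qquad i=1,\dots,m,
\end{equation}
and $N$ carries any metric in a certain $C^2$-neighbourhood of the induced one. This neighbourhood does not depend on $M$, $n$ or $\Phi$.
\item $N=\s^2(r)$, and either $\Phi$ has codimension one, or $n\geq3$ and no compact immersed minimal $(n-2)$-submanifold of $M$ has a non-zero Jacobi field.
\end{enumerate}
Then $\Phi$ is stable exactly in the following cases:
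\begin{enumerate}
\item $\phi$ is constant and $\psi$ is a stable minimal immersion;
\item $\Sigma=N\times\hat\Sigma$ and $\Phi=Id\times\hat\psi$, with $\hat\psi:\hat\Sigma\to M$ a stable minimal immersion.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:convex} is familiar from the theory of stable harmonic maps \cite{Le,HW}. It holds whenever
\[
\frac1{m-1}<K_N\leq1.
\]
Indeed, if $0<k_1\leq\dots\leq k_m$, then $k_{m-1}(k_1+\dots+k_{m-1})\geq(m-1)k_1k_2>1\geq k_{m-1}k_m$. So (a) lowers the constant of \cite{CW} from $1/\sqrt{m-1}$ to $1/(m-1)$. It also applies to metrics which are not induced on any hypersurface, for example to all metrics $C^2$-close to the round one.

By a theorem of White \cite{W}, for a Baire-generic smooth metric on $M$ no compact immersed minimal submanifold has a non-zero Jacobi field. Hence, for generic $M$, (b) settles the case $m=2$ for all $n\geq3$. The restrictions in (b) cannot be dropped. The graph of a meromorphic function on a compact Riemann surface $M$ is stable in $\s^2(r)\times M$ for every conformal metric, and multiplying both the graph and $M$ by a compact manifold gives examples with $n\geq3$.

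These graphs are stable because they are complex, which leads to the case of a complex projective factor. We give $\CP^m$ any constant multiple of the Fubini--Study metric, so that $\s^2(r)=\CP^1$. The product $\CP^{m_1}\times\CP^{m_2}$ is K\"ahler for both $J_\pm=(J,\pm J)$. Its stable compact minimal submanifolds are known to be complex in dimension two and in codimension two (\cite{TU} for $m_1=m_2=1$, \cite{RL} in general), and to have even dimension \cite{CR}. The other even dimensions were left open in \cite{CR}. We settle all of them.

\begin{theorem}\label{tm:complex}
A minimal immersion of a compact manifold into $\CP^{m_1}\times\CP^{m_2}$ is stable if and only if it is complex with respect to $J_+$ or to $J_-$.
\end{theorem}

For three or more factors we do not decide whether stability suffices, but we reach the same conclusion for local minima.

\begin{theorem}\label{tm:minima}
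An immersion of a compact manifold into $\CP^{m_1}\times\dots\times\CP^{m_k}$ is a local minimum of the volume in the $C^\infty$ topology if and only if it is complex with respect to one of the structures $(\pm J,\dots,\pm J)$.
\end{theorem}

Theorems \ref{tm:split} and \ref{tm:complex}, together with \cite{CR}, give the following classification. It covers every product of two simply connected compact rank-one symmetric spaces, and so extends \cite[Corollary 1]{TU}.

\begin{corollary}\label{cor}
Consider a finite product of simply connected compact rank-one symmetric spaces, at most two of which are complex projective spaces. A compact minimal submanifold is stable if and only if it is the product of
\begin{enumerate}
\item a point or the whole sphere in each factor $\s^m(r)$, $m\geq3$;
\item a projective subspace, possibly a point or the whole space, in each factor $\mathbb{HP}^m$ or $\mathbb{OP}^2$;
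\item a submanifold of the product of the complex projective factors which is complex for some choice of the signs $\pm J$.
\end{enumerate}
\end{corollary}

As in \cite{Si,LS,TU}, we sum the second variation over a finite family of ambient vector fields. For Theorem \ref{tm:split} we add a divergence term, which makes the resulting inequality survive perturbations of the metric. For Theorem \ref{tm:complex} we use, as Ohnita \cite{Oh} did, that the test sections must be Jacobi fields. The local equations so obtained have non-complex solutions. We exclude them by a global argument on a Euclidean cone over the submanifold.

\section{Preliminaries}

Let $\Phi=(\phi,\psi):\Sigma\to N\times M$ be an immersion of a compact $n$-manifold. We write $P_1,P_2$ for the projections onto $TN$ and $TM$, and $\top,\perp$ for the components tangent and normal to $\Sigma$. The second fundamental form is $\sigma$, and $A_v$ is the shape operator of $v^\perp$. Let $\{e_i\}$ be an orthonormal frame of $\Sigma$. On $\phi^*TN$ we have the self-adjoint operator
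\[
Tv=P_1v^\top=\sum_i\langle v,P_1e_i\rangle P_1e_i,\qquad 0\leq T\leq I.
\]
A vector field $Z$ on $N$ is regarded as a field on $N\times M$, and then $\dv_\Sigma Z=\tr(T\,\nabla Z)$.

Let $V$ be a vector field on $N$ with flow $F_s$. Put $H=\nabla V$ and $R_V=R(\cdot,V)V$. The general second variation formula (see \cite{LS}) reads
\begin{equation}\label{eq:second}
\frac{d^2}{ds^2}\Big|_{s=0}\vol(F_s\circ\phi,\psi)=\int_\Sigma\big(q_V(T)+\dv_\Sigma\nabla_VV\big)\,d\Sigma,
\end{equation}
where
\[
q_V(T)=(\tr HT)^2+\tr\big(H^*(I-T)HT\big)-\tr(HTHT)-\tr(R_VT).
\]
Suppose that $\Phi$ is minimal. Then $\int_\Sigma\dv_\Sigma Z=0$ for every $Z$, and \eqref{eq:second} equals $Q(V^\perp)$. Here $Q(\eta)=-\int_\Sigma\langle L\eta,\eta\rangle$, and
\[
L\eta=\Delta^\perp\eta+\sum_i\sigma(e_i,A_\eta e_i)+\sum_i(\bar R(\eta,e_i)e_i)^\perp
\]
is the Jacobi operator; bars refer to $N\times M$. Stability means $Q\geq0$. From
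\[
\nabla^\perp_XV^\perp=(\bar\nabla_XV)^\perp-\sigma(X,V^\top),\qquad \nabla_XV^\top=(\bar\nabla_XV)^\top+A_VX
\]
and the Codazzi equation we get
\begin{equation}\label{eq:jacobi}
LV^\perp=\sum_i\big(\bar\nabla^2_{e_i,e_i}V+\bar R(V,e_i)e_i\big)^\perp-2\sum_i\sigma\big(e_i,(\bar\nabla_{e_i}V)^\top\big).
\end{equation}

We shall use three known facts. A product of two compact minimal immersions is stable if and only if both factors are \cite[Section 2]{TU}. Compact complex submanifolds of a K\"ahler manifold minimize volume in their homology class, by Wirtinger's inequality. Minimal submanifolds of a real analytic Riemannian manifold are real analytic \cite{M}. The first two facts give the ``if'' part of all our statements.

Now let $N=\CP^m$. For a Hermitian matrix $\Theta$ of order $m+1$, let $V_\Theta$ be the field with flow $[x]\mapsto[e^{s\Theta}x]$. For minimal immersions, \eqref{eq:trace} and the first identity in \eqref{eq:conditions} below are contained in \cite{RL,CR}.

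\begin{lemma}\label{lem}
Let $\Theta$ run over a basis of the Hermitian matrices which is orthonormal for $\tr_\C(\Theta\Theta')$. For every immersion $\Phi:\Sigma\to\CP^m\times M$,
\begin{equation}\label{eq:trace}
\sum_\Theta\frac{d^2}{ds^2}\Big|_{s=0}\vol(e^{s\Theta}\phi,\psi)=-\int_\Sigma|TJ-JT|^2\,d\Sigma.
\end{equation}
If $\Phi$ is minimal and stable, then for all $v,w\in\phi^*T\CP^m$
\begin{equation}\label{eq:conditions}
TJ=JT,\qquad\sigma\big((Jv)^\top,(Jw)^\top\big)=-\sigma(v^\top,w^\top).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $q_V$ does not change if the metric of $\CP^m$ is scaled, so we compute it with holomorphic curvature $4$. Fix a unit vector $x$ and use the chart $u\mapsto[x+u]$, $u\in x^\perp$, whose Christoffel symbols vanish at $0$. If $\Theta=\left(\begin{smallmatrix}\alpha&b^*\\ b&B\end{smallmatrix}\right)$ on $\C x\oplus x^\perp$, then $V_\Theta(u)=b+(B-\alpha)u-(b^*u)u$. So $V_\Theta=b$ and $H=B-\alpha I$ at $[x]$.

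The sum of the integrands in \eqref{eq:second} does not depend on the basis. We choose one in which each element has only one of $\alpha,b,B$ non-zero. Then every $\nabla_{V_\Theta}V_\Theta$ vanishes at $[x]$. Write $T=T'+T''$, with $T'$ complex linear and $T''$ antilinear. With real traces and norms, the identity $\sum_BB_{ij}B_{kl}=\delta_{il}\delta_{jk}$ gives
\[
\sum_BB^2=mI,\qquad\sum_B(\tr BT)^2=2|T'|^2,\qquad\sum_BBTB=\tfrac12(\tr T)I+T''.
\]
Also $|b|^2=1/2$ for the elements of the second kind, and $\Ric=2(m+1)I$. Hence the three kinds of elements contribute to $\sum q_{V_\Theta}(T)$ the terms
\[
(\tr T)^2+\tr T-2|T|^2,\qquad-(m+1)\tr T,\qquad2|T'|^2+m\tr T-(\tr T)^2-2|T''|^2.
\]
Their sum is $-4|T''|^2=-|TJ-JT|^2$. This proves \eqref{eq:trace}.

If $\Phi$ is stable, it follows that $TJ=JT$ and that $Q(V_\Theta^\perp)=0$ on the basis. Since $Q\geq0$, we get $LV_\Theta^\perp=0$ for all $\Theta$. At a point where $\phi=[x]$, take $\alpha=0$, $b=0$ and $B=v\otimes v+Jv\otimes Jv$. Then $JV_\Theta$ is a Killing field vanishing at $[x]$, so $\nabla^2V_\Theta=0$ there. Now \eqref{eq:jacobi} gives $\sigma(v^\top,v^\top)+\sigma((Jv)^\top,(Jv)^\top)=0$, and we polarize.
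\end{proof}

\section{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{tm:split}]
Let $\Phi$ be stable. We first show that at each point $T=0$ or $T=I$.

\medskip
\noindent\textbf{First case}: assumption (a).

Let $g_0$ be the induced metric, $\nu$ the unit normal and $B$ the shape operator of $N$. For $a$ in an orthonormal basis of $\R^{m+1}$, let $V_a=a-\langle a,\nu\rangle\nu$. We keep these fields fixed. For an arbitrary metric $g$ on $N$ define, using $g$ throughout,
\[
Z=\sum_a\big(\nabla_{V_a}V_a-(\dv V_a)V_a\big),\qquad q_g(T)=\sum_aq_{V_a}(T)+\tr(T\,\nabla Z).
\]
Stability in $(N,g)\times M$ gives
\begin{equation}\label{eq:stab}
0\leq\sum_aQ(V_a^\perp)=\int_\Sigma q_g(T)\,d\Sigma.
\end{equation}
Clearly $q_g(0)=0$. The Ricci identity
\[
\dv\big((\dv V)V-\nabla_VV\big)=(\tr H)^2-\tr H^2-\Ric(V,V)=q_V(I)
\]
shows that also $q_g(I)=0$, at every point and for every $g$.

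For $g=g_0$ we have $\nabla V_a=\langle a,\nu\rangle B$ and $\sum_a\langle a,\nu\rangle V_a=0$, so $Z=0$. Moreover $\sum_aR_{V_a}=\Ric=(\tr B)B-B^2$. Therefore (compare \cite{CW})
\[
q_{g_0}(T)=2\tr(B^2T)-2\tr(BTBT)-\tr(BT)\tr\big(B(I-T)\big).
\]
Let $t_i\in[0,1]$ be the diagonal entries of $T$ in a principal frame. Then $\tr(BTBT)=\sum k_ik_jT_{ij}^2\geq\sum k_i^2t_i^2$. Using
\[
t_i(1-t_j)+t_j(1-t_i)=t_i(1-t_i)+t_j(1-t_j)+(t_i-t_j)^2
\]
we obtain
\begin{align*}
-q_{g_0}(T)&\geq\sum_ik_i(\tr B-2k_i)\,t_i(1-t_i)+\sum_{i<j}k_ik_j(t_i-t_j)^2,\\
\tr T\,\tr(I-T)&=m\sum_it_i(1-t_i)+\sum_{i<j}(t_i-t_j)^2.
\end{align*}
By \eqref{eq:convex} and compactness, there is $c>0$ such that $q_{g_0}(T)\leq-2c\tr T\,\tr(I-T)$ for all $0\leq T\leq I$.

Identify $(TN,g)$ isometrically with $(TN,g_0)$ by the positive square root of $g_0^{-1}g$. Then $q_g-q_{g_0}$ is a polynomial of degree at most two in $T$. Its coefficients depend continuously on the $2$-jet of $g$, so they tend uniformly to zero as $g\to g_0$ in $C^2$. It vanishes at $0$ and at $I$. Hence, for $g$ in a $C^2$-neighbourhood of $g_0$ and all $0\leq T\leq I$,
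\[
|q_g(T)-q_{g_0}(T)|\leq c\min\{\tr T,\tr(I-T)\}\leq c\tr T\,\tr(I-T).
\]
The last inequality holds because the larger of the two traces is at least $m/2$. Thus $q_g(T)\leq-c\tr T\,\tr(I-T)$, and \eqref{eq:stab} forces $T=0$ or $T=I$ at each point.

\medskip
\noindent\textbf{Second case}: assumption (b).

By Lemma~\ref{lem}, $T=\lambda I$ for a function $\lambda$. In codimension one $I-T$ has rank at most one, so $\lambda=1$.

Let $n\geq3$ and suppose that the open set $\{0<\lambda<1\}$ is not empty. As $\phi$ is a submersion there, Sard's theorem gives a regular value $p$ of $\phi$ whose fibre meets this set. Near $p$ the fibres of $\phi$ form a smooth family of compact, possibly disconnected, $(n-2)$-manifolds, and $\psi$ immerses them in $M$.

For a unit vector $v\in T\s^2(r)$, the vectors $v^\top$ and $(Jv)^\top$ are orthogonal, have length $\sqrt\lambda$, and span the normal space of the fibre in $\Sigma$. By \eqref{eq:conditions} and minimality, $\sigma$ has zero trace on the fibre. So the mean curvature vector of the fibre in $\s^2(r)\times M$ is tangent to $\Sigma$. It is also tangent to $M$. Hence it is tangent to the fibre, and vanishes.

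The fibres are thus minimal in $M$. Moving $p$ in the direction $v$ produces the normal Jacobi field $P_2v^\top/\lambda$, whose squared length is $(1-\lambda)/\lambda$. This is not identically zero, contrary to the hypothesis.

\medskip
In both cases, connectedness gives $T\equiv0$ or $T\equiv I$. If $T\equiv0$, then $\phi$ is constant. If $T\equiv I$, we finish as in \cite{TU}. We have $T\Sigma=\phi^*TN\oplus(T\Sigma\cap TM)$, and both summands are parallel. The leaves of the first one are complete, $\psi$ is constant on them, and $\phi$ maps them locally isometrically to $N$. Since $N$ is simply connected (in case (a) it is an ovaloid), each leaf is mapped isometrically onto $N$. So $\Sigma=N\times\hat\Sigma$ and $\Phi=Id\times\hat\psi$, where $\hat\Sigma$ is a fibre of $\phi$. In either situation $\Phi$ is a product, and so its factors are stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:complex}]
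Let $\Phi=(\phi,\psi)$ be stable. Lemma~\ref{lem} applies to both factors. We write $T_jv=P_jv^\top$ for $v$ tangent to the $j$-th factor.

\medskip
\noindent\textbf{First step}: passage to a Euclidean cone.

On the tangent space of a submanifold of a product, define the self-adjoint operator $\tau X=(P_1X)^\top$. Then $(I-\tau)X=(P_2X)^\top$. The tangent space splits orthogonally as $E_1\oplus E_2\oplus E$, where $E_1=\ker(I-\tau)$ and $E_2=\ker\tau$ are its intersections with the two factors, and $0<\tau<I$ on $E$.

The projection $P_j$ maps $E_j\oplus E$ isomorphically onto the image of $T_j$. If $T_jJ=JT_j$, the formula $P_jJ_j=JP_j$ therefore defines a complex structure $J_j$ on $E_j\oplus E$, and $J_jv^\top=(Jv)^\top$. It commutes with $\tau$, because $P_1\tau=T_1P_1$ and $P_2(I-\tau)=T_2P_2$. It is orthogonal, because $\tau J_1$ and $(I-\tau)J_2$ are skew. So \eqref{eq:conditions} takes the form
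\begin{equation}\label{eq:basic}
T_jJ=JT_j,\qquad\sigma(J_jX,J_jY)=-\sigma(X,Y)\quad\text{on }E_j\oplus E,\qquad j=1,2.
\end{equation}

These conditions persist if the metrics of the factors are multiplied by positive constants $c_1,c_2$. Indeed, $\tau$ and $T_1$ are replaced by $f(\tau)$ and $f(T_1)$, where $f(t)=c_1t/(c_1t+c_2(1-t))$, and similarly for $T_2$. The spaces $E_1,E_2,E$ and the structures $J_j$ do not change. Neither does $\sigma$, viewed with values in the quotient by the tangent space.

Let $\V_j=\C^{m_j+1}$ and
\[
C=\{(p,x,y)\in\Sigma\times(\V_1\setminus0)\times(\V_2\setminus0):\ [x]=\phi(p),\ [y]=\psi(p)\}.
\]
This is a connected real analytic manifold, immersed in the Euclidean space $\V_1\oplus\V_2$ by $\rho=x+y$. The fields $x,Jx,y,Jy$ are tangent to $C$. Differentiating the first two gives
\begin{equation}\label{eq:euler}
\sigma(x,X)=(P_1X)^\perp,\qquad\sigma(Jx,X)=(JP_1X)^\perp,
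\end{equation}
and likewise for $y$ and $P_2$.

The cone $C$ satisfies \eqref{eq:basic}. To see this, use at a given point the charts $u\mapsto[x+u]$, $u\in x^\perp$, and $v\mapsto[y+v]$, $v\in y^\perp$. At the origin they are homothetic and their Christoffel symbols vanish. They give $TC=\C x\oplus\C y\oplus T\Sigma$, and on $T\Sigma$ the second fundamental forms of $C$ and $\Sigma$ agree modulo $TC$. The cases of \eqref{eq:basic} with an argument in $\C x$ or $\C y$ follow from \eqref{eq:euler}.

From now on all objects refer to $C$, and $D$ is the Euclidean derivative. For $X\in E$ we put $S_X=A_{P_1X}=-A_{P_2X}$. By \eqref{eq:euler},
\begin{equation}\label{eq:radial}
\langle S_XX,x\rangle=-\langle S_XX,y\rangle=\langle\tau(I-\tau)X,X\rangle>0\qquad\text{for real }X\in E\setminus0.
\end{equation}

We complexify all spaces, and extend $\langle\,,\rangle$ and all tensors complex multilinearly. A vector $a\in\V_j$ has \emph{type} $\pm$ if $Ja=\pm ia$. A vector $X\in E_j\oplus E$ has \emph{$j$-type} $\pm$ if $J_jX=\pm iX$; equivalently, $X=a^\top$ with $a\in\V_j$ of that type. Two vectors of the same type are orthogonal. By \eqref{eq:basic},
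\begin{equation}\label{eq:opp}
\sigma(X,Y)=0\quad\text{if $X$ and $Y$ have opposite $j$-types for some $j$.}
\end{equation}
If $a,b\in\V_j$ have the same type, then
\begin{equation}\label{eq:same}
A_ab^\top=-A_ba^\top,\qquad A_ab^\top\perp E_j\oplus E,\qquad A_ab=0\ \text{ if }b\in E_j.
\end{equation}
The first identity comes from differentiating $\langle a^\top,b^\top\rangle=\langle T_ja,b\rangle=0$, since $\nabla_Ua^\top=A_aU$ for constant $a$. It implies the third one. For the second one, the form $\langle A_ab^\top,c^\top\rangle$ on vectors of one type is skew in $(a,b)$ and symmetric in $(b,c)$, so it is zero. For $c$ of the opposite type it vanishes by \eqref{eq:opp}.

\medskip
\noindent\textbf{Second step}: $E=E_+\oplus E_-$, where $E_\pm=\{X\in E:J_2X=\pm J_1X\}$.

Let $a,b\in\V_1$ be constant vectors of type $+$. By \eqref{eq:opp},
\[
(\nabla_U\sigma)(b^\top,\bar a^\top)=-\sigma(A_bU,\bar a^\top)-\sigma(b^\top,A_{\bar a}U).
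\]
Pair the Codazzi equation $(\nabla_{a^\top}\sigma)(b^\top,\bar a^\top)=(\nabla_{b^\top}\sigma)(a^\top,\bar a^\top)$ with $\bar b$ and use \eqref{eq:same}. This gives
\begin{equation}\label{eq:codazzi}
2\langle A_ba^\top,A_{\bar b}\bar a^\top\rangle+\langle A_{\bar a}a^\top,A_{\bar b}b^\top\rangle-\langle A_{\bar b}a^\top,A_{\bar a}b^\top\rangle=0.
\end{equation}
Only the $E_2$-components contribute here. For the first product this is \eqref{eq:same}. In the other two, the components in $E_1\oplus E$ all have $1$-type $-$, by \eqref{eq:opp}.

The operator $\kappa=-\frac12(J_1J_2+J_2J_1)$ on $E$ is self-adjoint and commutes with $J_1$, $J_2$ and $\tau$. Since $|(J_1\mp J_2)X|^2=2\langle(I\mp\kappa)X,X\rangle$ for real $X$, its spectrum lies in $[-1,1]$ and $E_\pm=\ker(\kappa\mp I)$.

Suppose that at some point there is a joint eigenspace with $\tau=t$ and $\kappa=c\in(-1,1)$. On it, $J_3=(J_2-cJ_1)/\sqrt{1-c^2}$ is an orthogonal complex structure anticommuting with $J_1$. So the eigenspace contains a real $4$-dimensional subspace $F$ on which $J_1$ and $J_2$ together act irreducibly.

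For $X,Y\in F$, let $\beta(X,Y)$ be the $E_2$-component of $S_YX$. By \eqref{eq:same}, the symmetric part of $\beta$ is invariant under $J_1$ and $J_2$. It is therefore $\langle X,Y\rangle w$ for a real vector $w\in E_2$. As $y\in E_2$, \eqref{eq:radial} shows that $w\neq0$.

Let $U\in E_2$ have type $+$. Then $\langle\beta(X,Y),U\rangle$ vanishes if $X$ has $2$-type $-$, by \eqref{eq:opp}, and if $Y$ has $2$-type $+$, by \eqref{eq:same}. Such a form is determined by its symmetric part, so it equals $\langle X-iJ_2X,Y\rangle\langle w,U\rangle$. As $\beta$ is real, this means that
\[
\beta(X,Y)=\langle X,Y\rangle w+\langle J_2X,Y\rangle Jw.
\]
Choose $X_1,X_2\in F$ of $1$-type $+$ with $\langle X_k,\bar X_l\rangle=\delta_{kl}$. Then $\langle J_2X_k,\bar X_l\rangle=ic\,\delta_{kl}$ and $|\langle J_2X_1,X_2\rangle|^2=1-c^2$. Take $a=P_1X_1$ and $b=P_1X_2$, so that $a^\top=tX_1$ and $b^\top=tX_2$. The left side of \eqref{eq:codazzi} becomes
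\[
t^2\big(2(1-c^2)|w|^2+\langle w+icJw,w+icJw\rangle\big)=3t^2(1-c^2)|w|^2>0.
\]
This contradiction proves that $E=E_+\oplus E_-$. The sum is orthogonal and invariant under $\tau$, $J_1$ and $J_2$.

\medskip
\noindent\textbf{Third step}: structure equations when both $E_+$ and $E_-$ occur.

The space $E_1\oplus E_2\oplus E_\pm$ is $J_\pm$-invariant. So the theorem is proved if $E_-$ or $E_+$ vanishes identically. We assume from now on that both numbers $d_\pm=\max_C\dim E_\pm$ are positive, and seek a contradiction.

Consider $\Lambda:\V_1\to\V_2$, $\Lambda v=P_2v^\top$. It satisfies $\Lambda^*\Lambda=T_1-T_1^2$ and $\Lambda P_1X=P_2\tau X$. So it is complex linear on $P_1E_+$, antilinear on $P_1E_-$, and zero on the orthogonal complement of $P_1E$. Its linear and antilinear parts $\Lambda_\pm$ are analytic on $C$ and have rank $\dim E_\pm$. Let $\delta_\pm$ be the $d_\pm$-th elementary symmetric function of the eigenvalues of $\Lambda_\pm^*\Lambda_\pm$. These two functions are analytic and not identically zero, so
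\[
\Omega=\{\delta_+\delta_->0\}\subset C
\]
is open and non-empty. On $\Omega$ the spaces $E_\pm$ are smooth subbundles, and
\[
\delta_\pm=\det\big(\tau(I-\tau)|_{E_\pm}\big)\leq1.
\]
The spaces $E_1,E_2$ are smooth there too, since their dimensions are upper semicontinuous and have constant sum. We work on $\Omega$.

We call a vector of $E_\pm$ \emph{pure} if it has a $1$-type, which we call its type. Its $2$-type is the same on $E_+$ and the opposite on $E_-$. Replacing $J$ by $-J$ on $\V_2$ interchanges $E_+$ and $E_-$, so each of the following four statements has a mirror version.

\smallskip
(A) \emph{If $X\in E_+$ and $Y\in E_-$, then $\sigma(X,Y)=0$ and $S_XY=0$.}

We may take $X,Y$ to be pure eigenvectors of $\tau$. They have the same $j$-type for one index $j$, and opposite $j'$-types for the other index $j'$. So $\sigma(X,Y)=0$. By \eqref{eq:same}, $S_XY$ is a multiple of $S_YX$ and is orthogonal to $E_j\oplus E$. If $U\in E_{j'}$ has a type, then \eqref{eq:opp} gives $\sigma(Y,U)=0$ or $\sigma(X,U)=0$. In both cases $\langle S_XY,U\rangle=0$.

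\smallskip
(B) \emph{Let $X\in E_+$ be pure, and let $U$ lie in $E_1$, $E_2$ or $E_+$. If $U$ has the type opposite to that of $X$, then $\sigma(X,U)=0$. If it has the same type, then $S_XU=0$.}

This follows from \eqref{eq:opp} and \eqref{eq:same}; for $U\in E_+$ we use \eqref{eq:same} with both $j=1$ and $j=2$. Since $S_X$ is symmetric, the $E_1$- and $E_2$-components of any vector in its image both have the type of $X$. By the mirror statement, for pure $Y\in E_-$ the $E_1$-component of a vector in the image of $S_Y$ has the type of $Y$, and the $E_2$-component has the opposite type.

\smallskip
(C) \emph{For every $U$, $\nabla_UE_+\perp E_-$. If $S_XU=0$ for all $X\in E_+$, then $\nabla_U$ preserves $E_+$. If $U\in E_-$, then $\nabla_U$ preserves $E_+$ and the types in $E_+$.}

For a section $X$ of $E$ we have
\begin{equation}\label{eq:nabla}
\nabla_U(\tau X)=(D_UP_1X)^\top+S_XU,\qquad\nabla_U\big((I-\tau)X\big)=(D_UP_2X)^\top-S_XU.
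\end{equation}
Let $X\in E_+$ and $Y\in E_-$ be pure, with the same $j$-type. The product of the $j$-th formula with $Y$ is $\langle D_UP_jX,P_jY\rangle\pm\langle S_XY,U\rangle=0$. As $\tau$ and $I-\tau$ are type-preserving automorphisms of $E_+$, the first assertion follows. The second one follows from \eqref{eq:nabla}, because $(D_UP_1X)^\top\perp E_2$ and $(D_UP_2X)^\top\perp E_1$. The third one follows from (A), which also gives $\nabla_UX=D_UX$.

\smallskip
(D) \emph{Let $X$ be a pure section of $E_+$, and let $U$ lie in $E_-$, or in $E_+$ with the type opposite to that of $X$. Then $\nabla^\perp_U(P_1X)^\perp=(P_1X'')^\perp$ for some $X''\in E_+$.}

Indeed,
\[
\nabla^\perp_U(P_1X)^\perp=(P_1\nabla_UX)^\perp+\big(P_1\sigma(U,X)\big)^\perp-\sigma(U,\tau X).
\]
The last two terms vanish by (A) or (B). By (C), we can take for $X''$ the $E_+$-component of $\nabla_UX$.

\medskip
\noindent\textbf{Fourth step}: two orthogonal families of subspaces.

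At each point of $\Omega$, let $\W_\pm$ be the span of $E_\pm$ and of the $E_1$-components and the $E_2$-components of all vectors $S_{X'}X$ with $X,X'\in E_\pm$. Its dimension need not be constant. By (A), it contains the vectors $S_{X'}X$ themselves. By (B), it is enough to use pure $X,X'$ of opposite types. We claim that
\begin{equation}\label{eq:claim1}
\sigma(X,W)=0\quad\text{and}\quad S_XW=0\qquad\text{for all }X\in E_+,\ W\in\W_-.
\end{equation}

For $W\in E_-$ this is (A). Let $Y,Y'$ be local pure sections of $E_-$ of opposite types, so that $\sigma(Y,Y')=0$, and put $Z=\nabla_YY'$. Let $X$ be a pure section of $E_+$, and $\xi=(P_1X)^\perp$. By (A), (C) and their mirror versions,
\[
(\nabla_X\sigma)(Y,Y')=0,\qquad(\nabla_Y\sigma)(X,Y')=-\sigma(X,Z).
\]
By (A) and (D), for any vector field $U$,
\[
\langle(\nabla_U\sigma)(Y,Y'),\xi\rangle=0,\qquad\langle(\nabla_Y\sigma)(U,Y'),\xi\rangle=-\langle S_XZ,U\rangle.
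\]
So the Codazzi equation gives $\sigma(X,Z)=0$ and $S_XZ=0$.

By the mirror version of (C), $Z=Z_-+Z_1+Z_2$ with $Z_-\in E_-$ and $Z_j\in E_j$. By \eqref{eq:nabla}, $Z_1$ is the $E_1$-component of $-S_{(I-\tau)^{-1}Y'}Y$, and $Z_2$ is the $E_2$-component of $S_{\tau^{-1}Y'}Y$. Thus $Z_1$ and $Z_2$ have opposite types. Each of the maps $\sigma(X,\cdot)$ and $S_X$ annihilates $Z$, $Z_-$ and, by (B), one of $Z_1,Z_2$. Hence it annihilates both $Z_1$ and $Z_2$. As $Y,Y'$ vary, these vectors and $E_-$ span $\W_-$. This proves \eqref{eq:claim1}.

In particular $\W_-$ is orthogonal to $S_{X'}X$ for $X,X'\in E_+$. Since $\W_-$ is the sum of its intersections with $E_-$, $E_1$ and $E_2$, we get
\begin{equation}\label{eq:orth}
\W_+\perp\W_-.
\end{equation}

We next claim that
\begin{equation}\label{eq:claim2}
\nabla_WW'\perp\W_+\qquad\text{for all smooth fields $W,W'$ with values in $\W_-$.}
\end{equation}
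By \eqref{eq:claim1} and (C), $\nabla_W$ preserves $E_+$, so $\nabla_WW'\perp E_+$. Let $X,X'$ be pure sections of $E_+$ of opposite types, and $\xi=(P_1X')^\perp$. By \eqref{eq:claim1} and (D),
\[
\langle(\nabla_X\sigma)(W,W'),\xi\rangle=0,\qquad\langle(\nabla_W\sigma)(X,W'),\xi\rangle=-\langle S_{X'}X,\nabla_WW'\rangle.
\]
Let $\zeta_j$ be the $E_j$-component of $S_{X'}X$. The Codazzi equation gives
\[
\langle\nabla_WW',\zeta_1\rangle+\langle\nabla_WW',\zeta_2\rangle=0,\qquad\text{where }\langle\nabla_WW',\zeta_j\rangle=\langle D_WP_jW',\zeta_j\rangle.
\]
Splitting $W'$ into components, we may assume that it lies in $E_1$, lies in $E_2$, or is a pure section of $E_-$. In the first two cases one of the fields $P_jW'$ is zero. In the third case $P_1W'$ and $P_2W'$ have opposite types, while $\zeta_1$ and $\zeta_2$ have the same type. So in every case one of the two summands vanishes, and then both do. This proves \eqref{eq:claim2}.

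\medskip
\noindent\textbf{Fifth step}: the global argument.

By \eqref{eq:nabla}, $\langle(\nabla_U\tau)X,X\rangle=2\langle S_XX,U\rangle$ for $X\in E$. Let $\{X_k\}$ be a real orthonormal basis of $E_\pm$ at a point, with $\tau X_k=t_kX_k$. For any smooth function $f$ on $(0,1)$ it follows that
\begin{equation}\label{eq:gradient}
\nabla\tr f(\tau|_{E_\pm})=2\sum_kf'(t_k)\,S_{X_k}X_k\in\W_\pm.
\end{equation}
In particular $\nabla\log\delta_\pm\in\W_\pm$, and \eqref{eq:radial} gives $\langle\nabla\log\delta_+,\rho\rangle=0$.

Let $h=\tr f(\tau|_{E_-})$ with $f(t)=\log\frac t{1-t}$. By \eqref{eq:radial} and \eqref{eq:gradient}, $\langle\nabla h,x\rangle=-\langle\nabla h,y\rangle=2d_-$. Hence
\[
|\nabla h|^2\geq4d_-^2\big(|x|^{-2}+|y|^{-2}\big).
\]
Consider on $\Omega$ the function
\[
\Psi=|\rho|^2+|\nabla h|^2-\log\delta_+-\log\delta_-.
\]
Its four summands are non-negative. On a sublevel set, $|x|$ and $|y|$ are bounded above and away from zero, and $\delta_\pm$ are bounded away from zero. As $\Sigma$ is compact, the sublevel sets are compact subsets of $\Omega$. So $\Psi$ has a minimum point, at which
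\[
2\rho=\nabla\log\delta_++\nabla\log\delta_--2\nabla_{\nabla h}\nabla h.
\]
By \eqref{eq:orth}, \eqref{eq:claim2} and \eqref{eq:gradient}, the last two terms are orthogonal to $\W_+$. Thus $\nabla\log\delta_+$ is the orthogonal projection of $2\rho$ onto $\W_+$. It is also orthogonal to $\rho$, so it is zero, and $\rho\perp\W_+$.

On the other hand, take a real vector $X\in E_+\setminus0$. The $E_1$-component $\zeta_1$ of $S_XX$ lies in $\W_+$, and $\langle\zeta_1,\rho\rangle=\langle S_XX,x\rangle>0$ by \eqref{eq:radial}. This contradiction finishes the proof.
\end{proof}

\begin{remark}
No local argument based on \eqref{eq:basic} can replace the last step. In $\C^2\times\C^2$, the cones $\{x_1y_1+x_2y_2=0\}$ and $\{x_1\bar y_1+x_2\bar y_2=0\}$ are complex for $J_+$ and $J_-$ respectively. So the regular part of their product satisfies \eqref{eq:basic}, and both $E_+$ and $E_-$ occur on it. This product is the cone over a singular $8$-dimensional subvariety of $\CP^3\times\CP^3$.
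\end{remark}

\begin{proof}[Proof of Theorem~\ref{tm:minima}]
Let $\Phi$ be a local minimum. Put $G=\prod GL(m_j+1,\C)$ and $G_0=\prod U(m_j+1)$. The function $\gamma\mapsto\vol(\gamma\circ\Phi)$ descends to the symmetric space $G_0\backslash G$, whose geodesics are the curves $G_0e^{s\Theta}\gamma$ with $\Theta$ Hermitian. By \eqref{eq:trace}, its Laplacian at $G_0\gamma$ is $-\sum_j\int|T_jJ-JT_j|^2$, computed for $\gamma\circ\Phi$. A superharmonic function is constant near a local minimum. So for all $\gamma$ near the identity, the operators $T_j$ of $\gamma\circ\Phi$ are complex linear.

Fix $p\in\Sigma$, and let $\V_j$ now denote the tangent space of the $j$-th factor at $\Phi(p)$. Let $\Pi=(\Pi_{ij})$ be the orthogonal projection of $\bigoplus\V_j$ onto $T_p\Sigma$, so that $\Pi_{jj}=T_j$. Let $H$ be a small block diagonal Hermitian operator. There is $\gamma$ near the identity which fixes $\Phi(p)$ and has differential $\Gamma=(I+H)^{1/2}$ there. The orthogonal projection onto $\Gamma(T_p\Sigma)$ is
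\[
\Gamma\Big(\sum_{l\geq0}(-1)^l\,\Pi(H\Pi)^l\Big)\Gamma.
\]
Separating homogeneous parts, we conclude:

\smallskip
{\it For every $l$ and every block diagonal Hermitian $H$, the diagonal blocks of $\Pi(H\Pi)^l$ are complex linear.}
\smallskip

Take $l=1$ and $H=v\otimes v+Jv\otimes Jv$ with $v\in\V_j$. Then $\alpha\otimes\alpha+\beta\otimes\beta$ is complex linear, where $\alpha=\Pi_{ij}v$ and $\beta=\Pi_{ij}Jv$. So the product of the two linear forms $\langle\alpha\pm\sqrt{-1}\,\beta,\cdot\rangle$ vanishes on the vectors of type $+$. Then one of them does, which means that $\beta=\pm J\alpha$. A vector space is not the union of two proper subspaces, so the sign can be taken independent of $v$. Thus each non-zero block satisfies $\Pi_{ij}J=\epsilon_{ij}J\Pi_{ij}$, with $\epsilon_{ij}=\epsilon_{ji}=\pm1$.

Join $i\neq j$ by an edge when $\Pi_{ij}\neq0$. We claim that the product of the signs along any cycle is $1$. Otherwise take a shortest cycle $i_0,\dots,i_l$ with product $-1$. Then $l\geq2$, and the cycle has no chords. Let $H_r$ be the projection onto a complex line of $\V_{i_r}$, and put
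\[
B=\Pi_{i_0i_1}H_1\Pi_{i_1i_2}\cdots H_l\Pi_{i_li_0}.
\]
Choosing the lines generically, from right to left, we have $B\neq0$. The map $B$ is antilinear and its image is a complex line.

For $H=\sum s_rH_r$, the coefficient of $s_1\cdots s_l$ in the $(i_0,i_0)$ block of $\Pi(H\Pi)^l$ is $B+B^*$, because there are no chords. Being both linear and antilinear, it is zero. But a skew map whose image is a complex line is a real multiple of $J$ on that line and vanishes on its orthogonal complement. So $B$ is complex linear, a contradiction.

By the claim, there are signs $\epsilon_i$ with $\epsilon_{ij}=\epsilon_i\epsilon_j$ on every edge. Then $\Pi$ commutes with $J_\epsilon=(\epsilon_1J,\dots,\epsilon_kJ)$. As $p$ was arbitrary, the product over all $\epsilon$ of the functions $|\Pi J_\epsilon-J_\epsilon\Pi|^2$ vanishes on $\Sigma$. These functions are analytic because $\Phi$ is minimal. So one of them vanishes identically.
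\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite{CR}, for any $M$, a stable compact minimal immersion into $\mathbb{HP}^m\times M$ or $\mathbb{OP}^2\times M$ is the product of a projective subspace and a stable compact minimal immersion into $M$. With this result and Theorem~\ref{tm:split} we split off, one at a time, all the factors which are not complex projective. What remains is a stable immersion into a product of at most two complex projective spaces. It is complex by \cite{LS} or by Theorem~\ref{tm:complex}.
\end{proof}

\end{document}
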